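\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}

\title{On the Multi-coloured Ramsey Numbers of Cycles:\\
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k(C_n)$ be the least $N$ such that every colouring of the edges
of $K_N$ with $k$ colours yields a monochromatic cycle of length $n$.

Using the Regularity Lemma, {\L}uczak, Simonovits, and Skokan showed
that $R_k(C_n)\le k2^kn+o(n)$ for fixed $k\ge4$ and odd $n\to\infty$.
We give a short proof, from first principles, that
\[
 R_k(C_n)\le k2^kn\quad\text{for all odd } n\ge 24k2^k .
\]
We also obtain an elementary proof of their bound
$R_k(C_n)\le kn+o(n)$ for even $n$.
\end{abstract}

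\section{Introduction}

This note is about finding a monochromatic cycle of prescribed length
in an edge-coloured complete graph by elementary means. We write $v(G)$
and $e(G)$ for the order and the size of a graph $G$, and $G[X]$ for
the subgraph induced by a set $X$. The length of a path is the number
of its edges. The Ramsey number $R_k(C_n)$ is the least $N$ such that
no $k$-colouring of the edges of $K_N$ avoids a monochromatic $C_n$.

For odd $n>3$, a conjecture attributed to Bondy and Erd\H{o}s \cite{BE}
states that $R_k(C_n)=2^{k-1}(n-1)+1$. {\L}uczak \cite{L} confirmed it
asymptotically for three colours. For every fixed $k\ge4$, {\L}uczak,
Simonovits, and Skokan \cite{LSS} proved that
$R_k(C_n)\le k2^kn+o(n)$, and later Jenssen and Skokan \cite{JS}
established the exact formula for fixed $k$ and large $n$. All three
proofs rest on Szemer\'edi's Regularity Lemma. In \cite{LSS} it enters
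through a lemma of Figaj and {\L}uczak \cite{FL}, which turns a
matching in a non-bipartite component of the reduced graph into a
cycle; the matching is found by means of the Erd\H{o}s--Gallai theorem
\cite{EG}. We shall prove the bound of \cite{LSS} without these tools,
and without quoting any other result in their place. The error term
disappears, and the range of $n$ becomes explicit.

\begin{theorem}\label{odd}
If $k\ge2$ and $n\ge24k2^k$ is odd, then
\[
 R_k(C_n)\le k2^kn .
\]
\end{theorem}

The second result of \cite{LSS} concerns even cycles. For $k\ge4$ its
coefficient has since been lowered, again by the regularity method; see
Davies, Jenssen, and Roberts \cite{DJR}, and Knierim and Su \cite{KS}.
We give an elementary proof of the original bound in the last section,
which is not needed for Theorem~\ref{odd}.

\begin{theorem}\label{even}
If $k\ge2$ is fixed and $n\to\infty$ through even values, then
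\[
 R_k(C_n)\le kn+o(n).
\]
\end{theorem}

For fixed odd $n$ and large $k$ the conjectured formula fails
\cite{DJ}, and the growth in $k$ is in fact superexponential \cite{S}.
In this range Axenovich, Cames van Batenburg, Janzer, Michel, and
Rundstr\"om \cite{ACJMR} proved that
$R_k(C_{2\ell+1})\le(4\ell-2)^kk^{k/\ell}+1$. Their argument is the
closest elementary one to ours. It uses the observation of Erd\H{o}s,
Faudree, Rousseau, and Schelp \cite{EFRS} that the first levels of a
breadth-first search tree in a $C_n$-free graph have chromatic number
less than $n$. This costs a factor of order $n$ for each colour. We
work with average degrees instead, which add up over the colours rather
than multiply.

Several other ideas are borrowed. Closing a path through a search tree
goes back to Bondy and Simonovits \cite{BS} and Verstra\"ete \cite{V}
(see \cite{WW} for a recent use in Ramsey theory), and ordering a level
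according to the tree comes from \cite{EFRS}. A bound like that of
Lemma~\ref{level} can also be derived from \cite{EG} and the lemma on
cycles with a chord in \cite{BS,V}; we replace both by a direct
argument. Lemma~\ref{spiral} is a version, for linear orders, of
Perles's theorem on zigzag paths (see \cite{FJKMV}), and we prove it by
the edge-by-edge count of Graham and Kleitman \cite{GK}. The final
pigeonhole step in Section~\ref{sec:odd} is that of \cite{LSS}.

\section{Tools}

Suppose that the vertices of a graph are linearly ordered. A path
$x_0x_1\dots x_m$ is a \emph{right spiral from $x_0$} if
\[
 x_0<x_2<x_4<\dots<x_5<x_3<x_1 ,
\]
and a \emph{left spiral from $x_0$} if all these inequalities are
reversed. A single vertex is a spiral of both kinds. A left and a right
spiral from the same vertex lie on opposite sides of it, so together
they form a path.

\begin{lemma}\label{spiral}
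In every ordered graph $H$ there are a left and a right spiral from the
same vertex whose total length is at least the average degree of $H$.
\end{lemma}

\begin{proof}
Identify the vertices with $1,\dots,v(H)$. Let $a(x)$ and $b(x)$ be the
greatest lengths of a right and of a left spiral from $x$. It is enough
to show that
\[
 \sum_x\bigl(a(x)+b(x)\bigr)\ge2e(H),
\]
and we use induction on $e(H)$, the case $e(H)=0$ being trivial. Delete
an edge $xy$, $x<y$, with $y-x$ as large as possible. In the remaining
graph every left spiral from $y$ stays in the interval $(x,y]$, so
putting $x$ in front of it gives a right spiral from $x$ in $H$.
Symmetrically, every right spiral from $x$ in the remaining graph
extends to a left spiral from $y$ in $H$. Hence restoring $xy$
increases $a(x)+b(y)$ by at least $2$, and it decreases no term of the
sum.
\end{proof}

For the rest of this section, $n\ge3$ is odd. Call a set
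$W\subseteq V(G)$ \emph{thin} in $G$ if
\[
 e(G[X])\le(n-2)|X|/2\quad\text{for every }X\subseteq W .
\]

\begin{lemma}\label{level}
If $G$ contains no $C_n$ and $r<n/4$, then the set $L$ of vertices at
distance exactly $r$ from a given vertex $w$ is thin.
\end{lemma}

\begin{proof}
Let $T$ be a breadth-first search tree rooted at $w$, and let $d$
denote distance in $T$. Order $L$ from left to right as in a plane
drawing of $T$, so that the descendants in $L$ of any vertex form an
interval. Then, for $x,y,z\in L$,
\begin{equation}\label{between}
 d(x,y)\le d(x,z)\quad\text{whenever $y$ lies between $x$ and $z$,}
\end{equation}
because every common ancestor of $x$ and $z$ is an ancestor of $y$.

Suppose that $L$ is not thin. Lemma~\ref{spiral} gives a left and a
right spiral in $G[L]$, from the same vertex $x_0$, of total length at
least $n-1$. Shorten them so that the total is exactly $n-1$. Reversing
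the order if necessary, we may assume that the left spiral has length
at most $(n-1)/2$. The two lengths have the same parity; drop the last
edge of the left spiral if they are odd, and of the right spiral if
they are even. We now have a left spiral of even length $b\le(n-1)/2$,
ending at some $u\le x_0$, and a right spiral $x_0x_1\dots x_a$ of odd
length $a=n-2-b$.

For each odd $j\le a$, the spirals join $u$ to $x_j$ by a path of
length $b+j$ inside $L$. The path between $u$ and $x_j$ in $T$ has no
inner vertex in $L$, and its length is even and lies between $2$ and
$2r$. So $G$ contains a cycle of odd length
\[
 f(j)=b+j+d(u,x_j).
\]
We have $f(1)\le(n-1)/2+1+2r<n+1$ and $f(a)\ge b+a+2=n$. Moreover
$u<x_{j+2}<x_j$, so \eqref{between} gives $f(j+2)\le f(j)+2$. Thus the
sequence of odd numbers $f(1),f(3),\dots,f(a)$ cannot skip the value
$n$, and $G$ contains $C_n$, a contradiction.
\end{proof}

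We also use the following standard fact: if $G$ is connected and all
its degrees exceed $(n-2)/2$, then
\begin{equation}\label{diam}
 \operatorname{diam}(G)<6v(G)/n .
\end{equation}
Indeed, taking every third vertex of a shortest path between two
vertices at distance $r$, we get more than $r/3$ disjoint closed
neighbourhoods, each with more than $n/2$ vertices. The parity of $n$
plays no role here.

\begin{lemma}\label{split}
If $G$ contains no $C_n$ and $v(G)\le n^2/24$, then $V(G)$ can be split
into two thin sets (possibly empty).
\end{lemma}

\begin{proof}
We use induction on $v(G)$, starting from the graph with no vertices. A
vertex of degree at most $(n-2)/2$ can be deleted and afterwards added
to either set. A union of disjoint thin sets with no edges between them
is thin, so components can be treated separately. We may therefore
assume that \eqref{diam} applies, and then
$\operatorname{diam}(G)<n/4$.

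Fix a vertex $w$ and let $L_r$ be the set of vertices at distance $r$
from $w$. Each $L_r$ is thin by Lemma~\ref{level}, and no edge joins
two different levels of the same parity. Hence both
$L_0\cup L_2\cup\cdots$ and $L_1\cup L_3\cup\cdots$ are thin.
\end{proof}

\section{Odd cycles}\label{sec:odd}

\begin{proof}[Proof of Theorem~\ref{odd}]
Put $N=k2^kn$, so that $N\le n^2/24$, and suppose that some
$k$-colouring of the edges of $K_N$ has no monochromatic $C_n$. For
each colour, Lemma~\ref{split} splits the vertices into two sets that
are thin in this colour. The common refinement of these $k$ partitions
has at most $2^k$ classes, so one class $X$ has at least $kn$ vertices.
Every colour has average degree at most $n-2$ on $X$. Adding over the
colours, we get
\[
 kn-1\le|X|-1\le k(n-2),
\]
which is impossible.
\end{proof}

\begin{remark}
It is noted in \cite{LSS} that $K_N$ may be replaced by any graph $G$
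with $v(G)\ge(1+\eps)k2^kn$ and $e(G)\ge(1-\delta)\binom{v(G)}2$, where
$\delta=\delta(k,\eps)>0$ and $n$ is large and odd. The proof above
gives this too, with $\delta=4^{-k}\eps/(1+\eps)$. By averaging, we may
assume that $v(G)=N=\lceil(1+\eps)k2^kn\rceil\le n^2/24$. The largest
class $X$ has at least $N/2^k$ vertices, so the average degree of
$G[X]$ is at least
\[
 |X|-1-\delta N^2/|X|\ge(1-4^k\delta)|X|-1\ge kn-1,
\]
and we reach the same contradiction.
\end{remark}

\section{Even cycles}

Here we cannot afford to split the vertex set. We therefore close the
spirals through a small dominating tree.

\begin{proof}[Proof of Theorem~\ref{even}]
Fix $0<\eps<1$, let $n$ be large and even, and colour the edges of
$K_N$ with $k$ colours, where $N=\lceil(1+\eps)kn\rceil+1\le3kn$. Some
colour has average degree at least $(1+\eps)n$. Let $G$ be a subgraph
in this colour with average degree at least $(1+\eps)n$ and with as few
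vertices as possible. Then $G$ is connected and its degrees exceed
$n/2$, so its diameter is less than $18k$ by \eqref{diam}. We shall
find $C_n$ in $G$.

For any $U\subseteq V(G)$, counting edges shows that some vertex has at
least $|U|/(6k)$ neighbours in $U$. Hence we can greedily choose
$O(\log n)$ vertices whose neighbourhoods cover $V(G)$. As the diameter
is bounded, they lie in a tree $T\subseteq G$ with $s=O(\log n)$
vertices. The graph $H=G-V(T)$ has average degree at least
$(1+\eps)n-2s\ge(1+\eps/2)n$.

Label the two sides of the bipartition of $T$ by $0$ and $1$. For each
$x\in V(H)$ choose a neighbour $\phi(x)$ in $T$, and let $p(x)$ be the
side of $\phi(x)$. Order $V(T)$ with side $0$ first, and then order
$V(H)$ so that $\phi$, and hence also $p$, is non-decreasing. By
Lemma~\ref{spiral}, $H$ contains a path $P=v_0v_1\dots v_m$ with
$m\ge(1+\eps/2)n$, formed by a left and a right spiral. We need two
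properties of~$P$.

First, each spiral consists of two interlaced monotone sequences, and
along each of these $\phi$ changes at most $s-1$ times. Allowing one
more index where the spirals meet, we have $\phi(v_i)\ne\phi(v_{i+2})$
for at most $4s$ indices $i$. Since $s^2=o(n)$, there is a $t$ with
$n\le t\le m-2s-1$ such that
\begin{equation}\label{window}
 \phi(v_i)=\phi(v_{i+2})\quad\text{for all }t\le i<t+2s .
\end{equation}

Second, $p$ is constant on one of the two spirals. In the other, once
an edge has the same value of $p$ at both ends, so do all later edges,
since they are nested inside it. Thus the edges of $P$ along which $p$
changes are consecutive. The parity of $i+p(v_i)$ is constant on the
subpath they form, and switches along every other edge of $P$.
Consequently there is a $c\in\{0,1\}$ such that, of any two consecutive
indices, at least one satisfies $i+p(v_i)\equiv c\pmod2$. Call such
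indices \emph{good}.

Choose a good $j\in\{t,t+1\}$, and then a good $i$ with
$j-i\in\{n-s-2,\,n-s-1\}$. Let $D\le s-1$ be the distance between
$\phi(v_i)$ and $\phi(v_j)$ in $T$. For $h=0,1,\dots,s$ we have
$\phi(v_{j+2h})=\phi(v_j)$ by \eqref{window}, so the path
$v_i\dots v_{j+2h}$ closes through $T$ into a cycle of length
\[
 j-i+D+2+2h .
\]
These lengths are even, because $D\equiv p(v_i)+p(v_j)\pmod 2$ and both
$i$ and $j$ are good. They increase in steps of $2$, from at most $n$
when $h=0$ to at least $n$ when $h=s$. So one of them equals $n$.
\end{proof}

\end{document}
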